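\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\epin}{\eta^{pin^c}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Floer homotopy type of Seifert $3$-manifolds over $\mathbb{RP}^2$]{A short computation of the Floer homotopy type of Seifert $3$-manifolds over $\mathbb{RP}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia and Hekmati showed that the Seiberg--Witten Floer spectrum of a Seifert rational homology $3$-sphere with base $\mathbb{RP}^2$ is a sphere. They expressed its dimension through the delta invariants of lens spaces and a pin$^c$-eta invariant of the base, which they proved to be $\pm 1/2$. We give short proofs of these three results. Half of the delta invariants are read off from a rational homology cobordism, and the others follow from a linear relation between eta invariants, so that no Dedekind sums, signature eta invariants or transgression forms are computed. The pin$^c$-eta invariant is found without gauge theory, from a single eigenvalue crossing.
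\end{abstract}

\maketitle

\section{Introduction}

Seifert rational homology $3$-spheres fall into two families, according to whether the base is $S^2$ or $\mathbb{RP}^2$. For the first family, lattice homology computes the Heegaard Floer groups, by work of Ozsv\'ath--Szab\'o \cite{os2} and N\'emethi \cite{nem}, and Dai--Sasahira--Stoffregen refined this to the Seiberg--Witten Floer spectrum \cite{dss}. The members of the second family are Heegaard Floer $L$-spaces, by Boyer--Gordon--Watson \cite{bgw}. Their Floer spectra were determined recently by Baraglia--Hekmati \cite{bh}.

The purpose of this paper is to give simpler proofs of the three main theorems of \cite{bh}. Write $SWF(Y,\s)$ for Manolescu's Floer spectrum \cite{man}, $HSW^*_{red}(Y,\s)$ for the reduced part of its $S^1$-equivariant cohomology, with any coefficients, and $\delta(Y,\s) = d(Y,\s)/2$ for the delta invariant.

\begin{theorem}[{\cite[Theorem 1.1]{bh}}]\label{thm:swf}
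If $Y$ is a Seifert rational homology $3$-sphere over $\mathbb{RP}^2$, then for every spin$^c$-structure $\s$,
\[
SWF(Y,\s) \cong \Sigma^{\delta(Y,\s)\mathbb{C}} S^0 .
\]
In particular $HSW^*_{red}(Y,\s) = 0$, so $Y$ is an $L$-space.
\end{theorem}

The second theorem identifies $\delta(Y,\s)$. We keep the conventions of \cite{bh}, which are spelled out in Sections \ref{sec:seifert} and \ref{sec:spinc}. Let $Y = S(b;(a_1,b_1),\dots,(a_n,b_n))$ have base orbifold $\Sigma$, and put
\[
l = b - \sum_{i=1}^n \frac{b_i}{a_i}, \qquad \chi(\Sigma) = 1 - \sum_{i=1}^n \Bigl(1 - \frac{1}{a_i}\Bigr).
\]
The orientation cover $\tS$ has two cone points of order $a_i$ for each $i$. An orbifold line bundle $E$ on $\tS$ has a degree $e$, and weights $\gamma_i,\delta_i \in \mathbb{Z}_{a_i}$ at these points. Every spin$^c$-structure on $Y$ has the form $\s_{(E,\tau,m)}$, where $m \in \{0,-1\}$,
\begin{equation}\label{equ:cond}
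e = -\chi(\Sigma) - ml, \qquad \gamma_i + \delta_i \equiv -1 + mb_i \pmod{a_i},
\end{equation}
and $\tau$ is one of the two \emph{equivariant structures} $\pm\tau$ on $E$. When $m=0$, the pair $(E,\tau)$ also defines an orbifold pin$^c$-structure $\s^\Sigma_{(E,\tau)}$ on $\Sigma$. We write $\epin(\Sigma,\s^\Sigma_{(E,\tau)})$ for the eta invariant of its Dirac operator.

Let $L(a,b)$ be the quotient of $S^3 \subset \mathbb{C}^2$ by $\mathbb{Z}_a$ acting with weights $(1,b)$. For $u \in \mathbb{Z}_a$, let $\s_u$ be the spin$^c$-structure on $L(a,b)$ obtained by twisting the canonical one with the character of weight $u$.

\begin{theorem}[{\cite[Theorem 1.2]{bh}}]\label{thm:delta}
Suppose that $(E,m)$ satisfies (\ref{equ:cond}), and let $\tau$ be either equivariant structure.
\begin{itemize}
\item[(1)] For $m=0$,
\begin{multline*}
\delta(Y,\s_{(E,\tau,0)}) = \frac{l}{8} - \frac12 \epin(\Sigma,\s^\Sigma_{(E,\tau)}) \\
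- \frac12 \sum_{i=1}^n \bigl( \delta(L(a_i,b_i),\s_{\gamma_i}) + \delta(L(a_i,b_i),\s_{\delta_i}) \bigr).
\end{multline*}
\item[(2)] For $m=-1$,
\[
\delta(Y,\s_{(E,\tau,-1)}) = -\sum_{i=1}^n \delta(L(a_i,b_i),\s_{\gamma_i}).
\]
\end{itemize}
\end{theorem}

The third theorem evaluates the remaining term.

\begin{theorem}[{\cite[Theorem 1.3]{bh}}]\label{thm:pin}
For every triple $(E,\tau,0)$,
\[
\epin(\Sigma,\s^\Sigma_{(E,\tau)}) = -\epin(\Sigma,\s^\Sigma_{(E,-\tau)}) \in \{ 1/2, -1/2 \}.
\]
\end{theorem}

\begin{example}
For $n=0$ the four delta invariants are $0$, $0$ and $(b\pm 2)/8$. If also $b=0$, then $Y = \mathbb{RP}^3 \# \mathbb{RP}^3$, and these are the sums $\pm\frac18 \pm \frac18$ required by additivity.
\end{example}

\subsection{Outline of the proofs}

For Theorem \ref{thm:swf} we use two known ideas. One is the identity of Mrowka--Ozsv\'ath--Yu \cite{moy} that separates the vertical and horizontal parts of the Dirac operator. The other is the observation of \cite{bh} that the covering involution exchanges the two components $\alpha,\beta$ of a spinor. We join them by noting that $\alpha\overline{\beta}$ is a holomorphic $1$-form on a sphere. This single remark excludes both irreducible solutions and harmonic spinors at the reducible. It applies to all spin$^c$-structures at once, so they need not be classified first.

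The proof of Theorem \ref{thm:delta} in \cite{bh} extends Manolescu's grading correction to connections with torsion and evaluates each of its terms: the signature eta invariant, a transgression integral, and the Dirac eta invariant. The last is matched with the invariants of lens spaces through identities for Dedekind--Rademacher sums. We evaluate none of these terms. Part (2) holds because, for $m=-1$, the spin$^c$-structure extends over the disc bundle of the fibration, which is rationally acyclic and has the $L(a_i,b_i)$ as links of its singular points. For part (1) we only need to know that $\delta + \frac12\eta$ is independent of $\s$, where $\eta$ is the Dirac eta invariant. We compare a structure with $m=0$ to two structures with $m=-1$. In Nicolaescu's series for the eta function \cite{nic,nic2} this comparison produces a second difference, and $l/8$ appears as a residue of the Riemann zeta function.

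In \cite{bh}, Theorem \ref{thm:pin} is deduced from Theorem \ref{thm:delta}, the delta invariants of circle bundles over $\mathbb{RP}^2$, and the Fr\o yshov inequality for a plumbed cobordism. Our proof takes place on $\Sigma$ and is independent of the other two theorems. If $P$ is the pin$^c$-Dirac operator, we join $P \oplus P$ to a conjugate of its negative by an explicit path along which exactly one eigenvalue meets zero. Deformation invariance of pin$^c$-eta invariants modulo integers goes back to Gilkey \cite{gil}, and the relation of their fractional parts to the orientation bundle was studied by Savin--Sternin \cite{ss}. What gives the exact value here is that the kernel can be computed along the whole path.

No result of \cite{bh} is used. Besides standard elliptic theory, we quote the construction of the Floer spectrum, the basic theory of orbifold line bundles, and the invariance of $\delta$ under rational homology cobordism. Each is stated where it is needed.

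\subsection{Structure of the paper}

Section \ref{sec:floer} gives a criterion for a Floer spectrum to be a sphere, and Section \ref{sec:seifert} fixes the geometry of $Y$. Theorems \ref{thm:swf}, \ref{thm:delta} and \ref{thm:pin} are proved in Sections \ref{sec:swf}, \ref{sec:delta} and \ref{sec:pin} respectively.

\section{Floer spectra for a shifted Dirac operator}\label{sec:floer}

In this section $(Y,g)$ is any Riemannian rational homology $3$-sphere and $c$ is a real constant. As in \cite{km}, Clifford multiplication satisfies $\rho(e^0)\rho(e^1)\rho(e^2) = 1$ and $\rho(e^i \wedge e^j) = \rho(e^i)\rho(e^j)$, $i \neq j$, in an oriented orthonormal coframe. For a spin$^c$-connection $B$, let $F_B$ be half the curvature of its determinant connection. Let $D^{LC}_B$ be the Dirac operator defined by that connection and the Levi--Civita connection. Put
\[
\phi_s(x) = \sgn(x)|x|^{-s}, \qquad \phi_s(0) = 0.
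\]
The eta function of an operator $P$ is $\Tr \phi_s(P)$, and $\eta(P)$ is the value of its continuation at $s=0$.

Adding $\frac{c}{2}\|\psi\|_{L^2}^2$ to the Chern--Simons--Dirac functional gives a functional $\mathcal{L}_c$ whose critical points are the solutions of
\begin{equation}\label{equ:sw}
(D^{LC}_B + c)\psi = 0, \qquad \rho(F_B) = (\psi\psi^*)_0 .
\end{equation}
Up to gauge, $\s$ has a unique connection with $F_B=0$. We take it as origin and write $D_\s$ for its operator $D^{LC}_B$. On the Coulomb slice $i\ker d^* \oplus \Gamma(S)$, completed in $L^2_5$, the gradient of $\mathcal{L}_c$ is $\ell_c + q$. Here $\ell_c = (*d, D_\s + c)$, and $q$ consists of quadratic and cubic terms, so that $\|q(x)\|_{L^2_4} = O(\|x\|_{L^2_5}^2)$ near $0$. Let $V^\lambda$ be the sum of the eigenspaces of $\ell_0$ with eigenvalues in $(-\lambda,\lambda]$, and $p^\lambda$ the orthogonal projection onto it. An \emph{approximate trajectory} is a solution $x \colon \mathbb{R} \to V^\lambda$ of $\dot{x} = -\ell_c x - p^\lambda q(x)$.

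We use two facts from the construction of $SWF$. They are due to Manolescu \cite{man} for $c=0$, and to Khandhawit--Lin--Sasahira \cite[Theorem 1.1 and \S\S 2--6]{kls} for any $c$ such that the solutions of (\ref{equ:sw}) are discrete modulo gauge.
\begin{itemize}
\item[(A)] A uniformly bounded sequence of approximate trajectories with $\lambda \to \infty$ has a subsequence converging in $L^2_5$, uniformly on compact intervals, to a downward gradient trajectory of $\mathcal{L}_c$.
\item[(B)] For large $R$ and then large $\lambda$, the approximate trajectories that stay in the ball of radius $R$ form an isolated invariant set. Its equivariant Conley index $I^\lambda$ satisfies
\[
SWF(Y,\s) \cong \Sigma^{-n(Y,\s,g)\mathbb{C}}\, \Sigma^{-V^\lambda_-} I^\lambda,
\]
where $V^\lambda_- \subset V^\lambda$ is the sum of the non-positive eigenspaces of $\ell_0$ and
\[
n(Y,\s,g) = \tfrac12 \eta(D_\s) - \tfrac12 \dim_{\mathbb{C}} \ker D_\s - \tfrac18 \eta_{sig}(Y,g).
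\]
\end{itemize}

Criteria like the following are well known; compare \cite{man} and \cite[\S 7]{kls}. We include a proof in order to keep track of the grading.

\begin{proposition}\label{prop:sphere}
Suppose that every solution of (\ref{equ:sw}) has $\psi=0$ and that $D_\s + c$ is invertible. Then $SWF(Y,\s) \cong \Sigma^{\delta(Y,\s)\mathbb{C}}S^0$, and
\begin{equation}\label{equ:deltaeta}
\delta(Y,\s) = -\tfrac12 \eta(D_\s + c) + C,
\end{equation}
where $C$ depends on $(Y,g,c)$ but not on $\s$.
\end{proposition}

\begin{proof}
The operator $\ell_c$ is invertible and commutes with $p^\lambda$. Use $\|x\| = \|\ell_c^5 x\|_{L^2}$ as the $L^2_5$-norm. There is an $\epsilon>0$, independent of $\lambda$, such that along an approximate trajectory
\[
\frac{d}{dt} \langle \ell_c^5 x, \ell_c^4 x \rangle_{L^2} = -2\|x\|^2 - 2\langle \ell_c^5 x, \ell_c^4 q(x) \rangle_{L^2} \le -\|x\|^2
\]
whenever $\|x\| \le \epsilon$. So $0$ is the only approximate trajectory that stays in the $\epsilon$-ball.

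A bounded gradient trajectory of $\mathcal{L}_c$ accumulates at a critical point at each end. The only critical point is $0$, so $\mathcal{L}_c$ is constant along the trajectory, which is therefore $0$. By (A), for large $\lambda$ every approximate trajectory in the $R$-ball stays in the $\epsilon$-ball. Thus the invariant set in (B) is the hyperbolic fixed point $0$, and $I^\lambda$ is the one-point compactification of the negative space of $\ell_c$ in $V^\lambda$.

The $1$-form parts of this space and of $V^\lambda_-$ agree. Hence $SWF(Y,\s)$ is a complex suspension of $S^0$, and the number of suspensions is by definition $\delta(Y,\s)$. Counting the eigenvalues $\mu$ of $D_\s$ with multiplicity, we find
\[
\delta(Y,\s) = -\frac12 \Bigl( \eta(D_\s) + \sum_\mu \bigl( \sgn(\mu+c) - \sgn \mu \bigr) \Bigr) + \frac18 \eta_{sig}(Y,g).
\]
The finite sum records the jumps of $\eta(D_\s + tc)$ for $0 \le t \le 1$. The rest of the variation of this eta invariant is the integral of a density determined locally by the operator \cite[\S 2]{aps}. Since their determinant connections are flat, the operators $D_\s$ for different $\s$ are locally isomorphic. So this density is independent of $\s$, and (\ref{equ:deltaeta}) follows.
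\end{proof}

\section{Seifert fibrations over $\mathbb{RP}^2$}\label{sec:seifert}

Fix any orbifold metric on $\Sigma$ and an orientation of $\tS$. Then $\tS$ is a complex orbifold with underlying surface $\mathbb{CP}^1$. The covering involution $\sigma$ is a free antiholomorphic isometry, and it exchanges the two cone points $x_i', x_i''$ of order $a_i$.

We recall the basic facts on orbifold line bundles from \cite{fs} and \cite[\S 2]{moy}. Such a bundle $U$ on $\tS$ is classified by its degree and its weights at $x_i', x_i''$. We write $U = (e;\gamma_i,\delta_i)$, and the only constraint is $e \equiv \sum_i (\gamma_i+\delta_i)/a_i$ modulo $\mathbb{Z}$. The canonical bundle is $K = (-2\chi(\Sigma); -1,-1)$, and $\sigma^*U = (-e;-\delta_i,-\gamma_i)$. If $U$ is holomorphic, its sheaf of sections is that of a line bundle $|U|$ on $\mathbb{CP}^1$, and
\begin{equation}\label{equ:rr}
\ind U := h^0(U) - h^1(U) = 1 + \deg|U| = 1 + e - \sum_{i=1}^n \Bigl( \Bigl\{\frac{\gamma_i}{a_i}\Bigr\} + \Bigl\{\frac{\delta_i}{a_i}\Bigr\} \Bigr),
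\end{equation}
where braces denote fractional parts. In particular $|K| = \mathcal{O}(-2)$, so $H^0(K) = 0$.

The manifold $Y = S(b;(a_1,b_1),\dots,(a_n,b_n))$ is $\tY/\sigma$, where $\pi \colon \tY \to \tS$ is the unit circle bundle of
\[
N = (2l; -b_i,-b_i)
\]
and $\sigma$ acts on $N$ by an antilinear isometric involution. Choose a connection form $i\theta$ on $\tY$ with $d\theta = 2\xi\, vol_{\tS}$ for a constant $\xi$. By averaging we can arrange that $\sigma^*\theta = -\theta$. The metric $\theta^2 + \pi^* g_{\tS}$ and the orientation $\theta \wedge vol_{\tS}$ descend to $Y$. So does the \emph{adiabatic connection} $\nabla$, the sum of the trivial connection on the vertical bundle and the pullback of the Levi--Civita connection of $\tS$.

We work in local frames $e_0,e_1,e_2$, where $e_0$ generates the circle action and $e_1,e_2$ are the horizontal lifts of an oriented orthonormal frame. Then
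\begin{equation}\label{equ:frame}
\nabla e_0 = 0, \qquad \nabla_{e_0} e_j = 0, \qquad [e_0,e_j] = 0 .
\end{equation}
From now on spin$^c$-connections $B$ cover $\nabla$, and $D_B$ denotes the associated Dirac operator. By the Koszul formula, $\nabla^{LC}_{e_j} - \nabla_{e_j}$ is $\pm\xi$ times the infinitesimal rotation about $e_j$, for $j=0,1,2$. Each of these terms changes the Dirac operator by a constant real multiple of $\rho(e^0)\rho(e^1)\rho(e^2) = 1$. Hence, as in \cite[\S 5]{moy},
\begin{equation}\label{equ:shift}
D_B = D_B^{LC} + c
\end{equation}
for a real constant $c$ depending only on $\xi$.

\section{The Floer homotopy type of $Y$}\label{sec:swf}

Let $S$ be the pullback to $\tY$ of any spinor bundle on $Y$, with a spin$^c$-connection $B$. The involution $J = -i\rho(\theta)$ gives a parallel splitting $S = S^+ \oplus S^-$, and Clifford multiplication identifies $S^-$ with $S^+ \otimes \pi^*K^{-1}$. Since $\sigma^*\theta = -\theta$, the action of $\sigma$ anticommutes with $J$ and exchanges $S^+$ with $S^-$. Writing $\nabla_j$ for the covariant derivative along $e_j$, we have $D_B = Z + T$, where
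\[
Z = \rho(e^0)\nabla_0 = iJ\nabla_0, \qquad
T = \sum_{j=1}^2 \rho(e^j)\nabla_j = \begin{bmatrix} 0 & -\nabla_1 + i\nabla_2 \\ \nabla_1 + i\nabla_2 & 0 \end{bmatrix}.
\]
The operator $Z$ is symmetric because $e_0$ is a Killing field, and then $T$ is symmetric by (\ref{equ:shift}).

\begin{proposition}\label{prop:vanish}
Let $(B,\psi)$ be a connection and a spinor on $Y$ such that $D_B\psi = 0$ and $\rho(F_B) = t(\psi\psi^*)_0$ for a constant $t \ge 0$. Then $\psi=0$.
\end{proposition}

\begin{proof}
Pull back to $\tY$ and write $\psi = (\alpha,\beta)$, so that $|\beta| = \sigma^*|\alpha|$. The curvature of $\nabla$ is pulled back from $\tS$, so (\ref{equ:frame}) gives
\[
ZT + TZ = \sum_{j=1}^2 \rho(e^0)\rho(e^j)[\nabla_0,\nabla_j] = \sum_{j=1}^2 F_B(e_0,e_j)\,\rho(e^0 \wedge e^j).
\]
This is the off-diagonal part of $\rho(F_B)$, namely $t(\alpha\beta^* + \beta\alpha^*)$. Therefore
\[
0 = \|D_B\psi\|_{L^2}^2 = \|Z\psi\|_{L^2}^2 + \|T\psi\|_{L^2}^2 + 2t\int_{\tY} |\alpha|^2|\beta|^2 ,
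\]
and $Z\psi = T\psi = 0$. In components,
\[
\nabla_0\alpha = 0, \quad \nabla_0\beta = 0, \quad (\nabla_1 + i\nabla_2)\alpha = 0, \quad (\nabla_1 - i\nabla_2)\beta = 0.
\]
So the section $\alpha\overline{\beta}$ of $\pi^*K$ descends to a holomorphic section of $K$, and must be zero. If $\alpha$ were non-zero somewhere, then $\beta$ would vanish on an open set. Since $D_B\beta=0$, it would vanish everywhere by unique continuation, contradicting $|\beta| = \sigma^*|\alpha|$. Hence $\alpha = \beta = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:swf}]
By (\ref{equ:shift}), the cases $t=1$ and $t=0$ of Proposition \ref{prop:vanish} are the two hypotheses of Proposition \ref{prop:sphere}. Thus $SWF(Y,\s) \cong \Sigma^{\delta(Y,\s)\mathbb{C}}S^0$. By the Thom isomorphism its equivariant cohomology is free of rank one over $H^*(BS^1)$, so the reduced part vanishes.
\end{proof}

\section{The delta invariants of $Y$}\label{sec:delta}

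\subsection{Labelling the spin$^c$-structures}\label{sec:spinc}

For an orbifold line bundle $E$, let $S_E = E \oplus EK^{-1}$ be the corresponding spinor bundle on $\tS$. Its pullback is a spinor bundle on $\tY$ with $S^+ = \pi^*E$. Let $w$ be the tautological section of $\pi^*N$, which satisfies $\nabla w = i\theta \otimes w$.

Condition (\ref{equ:cond}) says exactly that $\sigma^*E \cong EK^{-1}N^m$. Assume this, and give $E$ a unitary connection $A$ with $2F_A = F_K - mF_N$. Then both bundles have curvature $-F_A$. As $H^1(\tS;\mathbb{R}) = 0$, there is a parallel unitary isomorphism
\[
\tau \colon \sigma^*E \to EK^{-1}N^m,
\]
unique up to a constant phase. The map $w^{-m}\tau \colon \sigma^*S^+ \to S^-$ extends uniquely to a lift $\sigma_\tau$ of $\sigma$ to $\pi^*S_E$ that respects Clifford multiplication. Let $B$ be the spin$^c$-connection which on $S^+$ equals
\begin{equation}\label{equ:B}
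\pi^*A + \tfrac{im}{2}\,\theta .
\end{equation}
Then $F_B = 0$, and $\sigma_\tau$ preserves $B$ because $\sigma^*\theta=-\theta$. Hence $\sigma_\tau^2$ is a constant, and exactly two choices $\pm\tau$ make it $1$. These are the equivariant structures on $E$, and the quotient by $\sigma_\tau$ is $\s_{(E,\tau,m)}$.

If $m=0$, then $\sigma_\tau$ already acts on $S_E$ over $\tS$, and the quotient is the pin$^c$-structure $\s^\Sigma_{(E,\tau)}$. Its Dirac operator $P$ is the restriction of the Dirac operator of $S_E$ to $\sigma_\tau$-invariant sections. By definition, $\epin(\Sigma,\s^\Sigma_{(E,\tau)}) = \eta(P)$.

Every spin$^c$-structure on $Y$ arises in this way. Indeed, pull back its connection with $F_B=0$ to $\tY$. The curvature is horizontal, so parallel transport for time $2\pi$ along $e_0$ is a constant scalar. Since $\sigma$ reverses $e_0$, this scalar is its own inverse, and so equals $(-1)^m$ with $m \in \{0,-1\}$. The connection $B - \frac{im}{2}\theta$ then has trivial fibre holonomy, so $S^+$ descends with it to a bundle with connection $(E,A)$ on $\tS$. Finally, $w^m$ times the action $\sigma^*S^+ \to S^-$ is parallel for the pulled back connections, and descends to the required $\tau$.

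\subsection{The case $m=-1$}

We use the following fact. If $X$ is a compact connected spin$^c$ $4$-manifold with $b_1(X) = b_2(X) = 0$, bounded by rational homology spheres, then the delta invariants of its boundary components add up to zero. This is the statement that $d = 2\delta$ is a homomorphism on the spin$^c$ rational homology cobordism group \cite[Theorem 1.2]{os}; for the Seiberg--Witten version see \cite[Theorems 3 and 4]{fro}.

The next proposition contains part (2) of Theorem \ref{thm:delta}. Disc bundles over non-orientable surfaces were used to study correction terms in \cite{lrs}, and for $n=1$ a rational homology cobordism to a lens space appears in \cite{cp}.

\begin{proposition}\label{prop:cob}
If $E = (e;\gamma_i,\delta_i)$ satisfies (\ref{equ:cond}) with $m=-1$, then
\[
\delta(Y,\s_{(E,\tau,-1)}) = -\sum_{i=1}^n \delta(L(a_i,b_i),\s_{\gamma_i}) = -\sum_{i=1}^n \delta(L(a_i,b_i),\s_{\delta_i}).
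\]
\end{proposition}

\begin{proof}
Let $\tW$ be the unit disc bundle of $\overline{N} = N^{-1}$. It is a complex orbifold with tangent bundle $\pi^*(K^{-1} \oplus N^{-1})$ and oriented boundary $-\tY$, and $\sigma$ acts on it freely and antiholomorphically. Its singular points are $x_i'$ and $x_i''$ on the zero section, where the isotropy group acts with weights $(1,b_i)$.

Twist the canonical spin$^c$-structure of $\tW$ by $\pi^*E$. On the links $L(a_i,b_i)$ of $x_i'$ and $x_i''$ this gives $\s_{\gamma_i}$ and $\s_{\delta_i}$. The positive spinor bundle is
\[
\pi^*(E \oplus EK^{-1}N^{-1}),
\]
and along the boundary $w$ identifies it with $\pi^*S_E$. Since $\sigma$ reverses the Hermitian $2$-form, a lift of $\sigma$ respecting Clifford multiplication amounts to a unitary isomorphism from $\sigma^*\pi^*E$ to $\pi^*(EK^{-1}N^{-1})$. For $m=-1$, the map $\tau$ is such an isomorphism over the whole of $\tW$. Up to a constant phase, which we absorb, the resulting lift restricts to $\sigma_\tau$ on the boundary. Its square is a function pulled back from $\tS$ and equal to $1$ on $\tY$, so the lift is an involution.

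Consequently $\s_{(E,\tau,-1)}$ extends over the manifold $X$ obtained from $\tW/\sigma$ by deleting open cones around the $n$ singular points. The boundary of $X$ consists of $-Y$ and the $-L(a_i,b_i)$. The $i$th link can be identified with the link of either $x_i'$ or $x_i''$, and so carries $\s_{\gamma_i}$ or $\s_{\delta_i}$ according to this choice. Since $\tW/\sigma$ retracts onto $\mathbb{RP}^2$, the Mayer--Vietoris sequence gives $b_1(X) = b_2(X) = 0$. Both formulas follow.
\end{proof}

\subsection{The case $m=0$}

Let $\eta_{(E,\tau,m)}(s)$ be the eta function of $D_B$ on $Y$, where $B$ is given by (\ref{equ:B}). Its value at $s=0$ is the eta invariant in (\ref{equ:deltaeta}). The series in the next lemma is Nicolaescu's \cite{nic,nic2}, and the additional term was found in \cite{bh}.

\begin{lemma}\label{lem:fourier}
For $\operatorname{Re} s$ large,
\[
\eta_{(E,\tau,m)}(s) = \frac12 \sum_{k \in \mathbb{Z}} \ind(EN^k)\, \phi_s\Bigl(k - \frac{m}{2}\Bigr) +
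\begin{cases} \Tr \phi_s(P) & m=0, \\ 0 & m=-1. \end{cases}
\]
\end{lemma}

\begin{proof}
The left side is $\frac12 \Tr \phi_s(D_B) + \frac12 \Tr(\sigma_\tau \phi_s(D_B))$, with traces taken on $\tY$. Fourier expansion along the fibres gives
\[
L^2(\tY,\pi^*S_E) = \bigoplus_{k \in \mathbb{Z}} w^{-k} L^2(\tS, S_{EN^k}).
\]
On the $k$th summand $i\nabla_0 = k - m/2$, so $D_B = (k-m/2)J + T_k$, where $T_k$ is the Dirac operator of $S_{EN^k}$. On $(\ker T_k)^\perp$ the operator $JT_k$ is injective and anticommutes with $D_B$, so the spectrum there is symmetric. On $\ker T_k$ the trace of $J$ is $\ind(EN^k)$. This gives the series.

The involution $\sigma_\tau$ anticommutes with $\nabla_0$, so only a summand with $k - m/2 = 0$ contributes to the second trace. For $m=-1$ there is none. For $m=0$ the contribution is $\frac12\Tr(\sigma_\tau\phi_s(T_0))$. This equals $\Tr\phi_s(P)$, because $T_0$ anticommutes with $J$ and so $\Tr\phi_s(T_0) = 0$.
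\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Only part (1) remains. Factor $N = N'N''$, where $N' = (l;-b_i,0)$ and $N'' = (l;0,-b_i)$. If $E$ satisfies (\ref{equ:cond}) with $m=0$, then
\[
EN' = (e+l;\gamma_i - b_i,\delta_i), \qquad EN'' = (e+l;\gamma_i,\delta_i - b_i)
\]
satisfy it with $m=-1$. Choose equivariant structures on them, and let $\s',\s''$ be the resulting spin$^c$-structures. Proposition \ref{prop:cob} gives
\begin{equation}\label{equ:neighbours}
\delta(Y,\s') = -\sum_i \delta(L(a_i,b_i),\s_{\delta_i}), \qquad \delta(Y,\s'') = -\sum_i \delta(L(a_i,b_i),\s_{\gamma_i}).
\end{equation}

Let $\eta(s),\eta'(s),\eta''(s)$ be the eta functions for $\s = \s_{(E,\tau,0)}$, $\s'$, $\s''$, and put $I(k) = \ind(EN^k)$. Formula (\ref{equ:rr}) is an affine function of the degree plus one term for each cone point. Hence
\[
\ind(EN'N^k) + \ind(EN''N^k) = I(k) + I(k+1), \qquad I(k) = 2lk + O(1).
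\]
By Lemma \ref{lem:fourier},
\begin{align*}
&\eta'(s) + \eta''(s) - 2\eta(s) + 2\Tr\phi_s(P) \\
&\qquad = \frac12 \sum_{k \in \mathbb{Z}} I(k) \bigl( \phi_s(k+\tfrac12) + \phi_s(k-\tfrac12) - 2\phi_s(k) \bigr) \\
&\qquad = \sum_{k \ge 1} \frac{I(k) - I(-k)}{2} \bigl( (k+\tfrac12)^{-s} + (k-\tfrac12)^{-s} - 2k^{-s} \bigr).
\end{align*}
By the binomial series, the last bracket is $\frac14 s(s+1)k^{-s-2} + s\,O(k^{-\operatorname{Re}s-4})$, locally uniformly in $s$. The sum is therefore
\[
\frac{l}{2}\, s(s+1)\zeta(s+1) + s f(s),
\]
with $f$ holomorphic for $\operatorname{Re} s > -1$. Its value at $s=0$ is $l/2$. Now apply (\ref{equ:deltaeta}) to $\s$, $\s'$ and $\s''$. The constant $C$ cancels, leaving
\[
\delta(Y,\s) - \frac{\delta(Y,\s') + \delta(Y,\s'')}{2} = \frac{\eta'(0) + \eta''(0) - 2\eta(0)}{4} = \frac{l}{8} - \frac12 \eta(P).
\]
Together with (\ref{equ:neighbours}), this is part (1).
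\end{proof}

\section{The eta invariant $\epin$}\label{sec:pin}

Let $m=0$. Then (\ref{equ:cond}) gives $\{\gamma_i/a_i\} + \{\delta_i/a_i\} = 1 - 1/a_i$, so $|E| = \mathcal{O}(-1)$ by (\ref{equ:rr}).

Every free antiholomorphic involution of $\mathbb{CP}^1$ is conjugate to the antipodal map. We may therefore identify the underlying surface of $\tS$ with $\mathbb{CP}^1$ so that $\sigma$ sends each line $\Lambda \subset \mathbb{C}^2$ to $\Lambda^\perp$. The map $\tS \to \mathbb{CP}^1$ is holomorphic in orbifold charts, so the tautological splitting $\mathbb{C}^2 = \Lambda \oplus \Lambda^\perp$ pulls back smoothly to $\tS$. Decompose the trivial connection into diagonal and off-diagonal parts, $d = \nabla^0 + \omega$, and set
\[
\nabla^t = \nabla^0 + t\omega, \qquad -1 \le t \le 1.
\]
These connections are unitary. Let $\sigma$ act trivially on the fibre $\mathbb{C}^2$. It then exchanges the two summands, and so preserves each $\nabla^t$. Let $\widetilde{P}_t$ be the Dirac operator of $S_E \otimes (\mathbb{C}^2,\nabla^t)$, and $P_t$ its restriction to $\sigma_\tau$-invariant sections. Thus $P_1 = P \oplus P$.

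\begin{lemma}\label{lem:kernel}
The operator $P_{-t}$ is conjugate to $-P_t$. The kernel of $P_t$ is zero for $t \neq 0$ and one-dimensional for $t=0$.
\end{lemma}

\begin{proof}
Let $u$ be $1$ on $\Lambda$ and $-1$ on $\Lambda^\perp$. Then $u\widetilde{P}_t u = \widetilde{P}_{-t}$ and $J\widetilde{P}_t J = -\widetilde{P}_t$. Both $u$ and $J$ anticommute with $\sigma_\tau$, so $Ju$ acts on invariant sections and conjugates $P_{-t}$ to $-P_t$.

Let $V_t$ be the holomorphic bundle on $\mathbb{CP}^1$ defined by $\nabla^t$. The kernel of $\widetilde{P}_t$ is $H^0(E \otimes V_t) \oplus H^1(E \otimes V_t)$, and $\sigma_\tau$ exchanges the summands. Hence
\[
\ker P_t \cong H^0(\mathbb{CP}^1, \mathcal{O}(-1) \otimes V_t).
\]
As $\Lambda$ is a holomorphic subbundle of $\mathbb{C}^2$, the form $\omega^{0,1}$ is strictly triangular. For $t \ne 0$, rescaling $\Lambda$ by $t$ therefore identifies $V_1 = \mathcal{O} \oplus \mathcal{O}$ with $V_t$, and the kernel is zero. For $t=0$ we have $V_0 = \mathcal{O}(-1) \oplus \mathcal{O}(1)$, and the kernel is $H^0(\mathcal{O}(-2) \oplus \mathcal{O}) = \mathbb{C}$.
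\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pin}]
We have $\sigma_{-\tau} = -\sigma_\tau$, and $J$ anticommutes with both $\sigma_\tau$ and the Dirac operator. So $J$ conjugates the operator $P$ for $\tau$ to minus the operator for $-\tau$, and the two eta invariants are opposite. It remains to show that $\eta(P_1) = 2\eta(P)$ is $\pm1$.

Let $Q$ be $\widetilde{P}_t$ or its derivative in $t$. Since $Q$ anticommutes with $J$, the operator $Qe^{-r\widetilde{P}_t^2}$ has trace zero. Its trace on invariant sections is thus $\frac12\Tr(\sigma_\tau Q e^{-r\widetilde{P}_t^2})$. This involves the heat kernel and its derivatives only at pairs $(\sigma x,x)$, which lie at a positive distance from the diagonal. It therefore vanishes to infinite order as $r \to 0$, uniformly in $t$. (The estimate for manifolds suffices here, because the orbifold heat kernel is the circle average of the corresponding heat kernel on $\tY$.) The Mellin transform now shows that the eta function of $P_t$ is entire, and that
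\begin{equation}\label{equ:heat}
\eta(P_t) = \frac{1}{\sqrt{\pi}} \int_0^\infty r^{-1/2} \Tr\bigl(P_t e^{-rP_t^2}\bigr)\, dr .
\end{equation}
The $t$-derivative of the integrand is $2\,\partial_r \bigl( r^{1/2}\Tr(\dot{P}_t e^{-rP_t^2}) \bigr)$. The boundary term at $r=0$ vanishes by the estimate above, and the one at $r=\infty$ vanishes when $P_t$ is invertible. By Lemma \ref{lem:kernel}, $\eta(P_t)$ is constant on $(0,1]$.

The same lemma shows that $\eta(P_0) = 0$. It also shows that for small $t$ there is a single simple eigenvalue $\mu(t)$ near zero, with $\mu(t)=0$ only at $t=0$. This eigenvalue contributes $\sgn\mu(t)$ to (\ref{equ:heat}). The other eigenvalues stay away from zero, so the rest of the integral converges uniformly for small $t$. Hence $\eta(P_t) - \sgn\mu(t)$ is continuous at $t=0$, where it vanishes. We conclude that
\[
2\eta(P) = \lim_{t \to 0^+} \eta(P_t) = \lim_{t \to 0^+} \sgn\mu(t) = \pm 1. \qedhere
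\]
\end{proof}

\end{document}
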